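# One length identity bounds the regularity of a tangent cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rossi, Trung and Valla bounded the Castelnuovo–Mumford regularity of the tangent cone of a local ring in terms of its dimension $d$ and any extended degree. We give a short elementary proof, based on one identity between lengths. It lowers the exponent in their bound from $(d-1)!$ to $2^{d-2}$. The same argument gives their bounds for the Hilbert coefficients and their finiteness theorem for Hilbert functions.

## 1. Introduction

Throughout, $(A,\mathfrak m,k)$ is a Noetherian local ring with infinite residue field, $G(A)=\bigoplus_{n\ge0}\mathfrak m^n/\mathfrak m^{n+1}$, and $\ell$ denotes length. An *extended degree* [DGV, RTV] is an integer-valued function $D$ on finitely generated $A$-modules such that:

- **(D1)** $D(M)=D(M/L)+\ell(L)$, where $L$ is the largest submodule of $M$ of finite length;
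- **(D2)** $D(M)\ge D(M/xM)$ for generic $x\in\mathfrak m$;
- **(D3)** $D(M)$ equals the multiplicity $e(M)$ if $M$ is Cohen–Macaulay.

We use (D2) only for quotient rings of $A$ of positive depth. As in [RTV], the generic element may be taken to be superficial. Put $I(M)=D(M)-e(M)$, and write $d=\dim A$, $e=e(A)$, $I=I(A)$.

### Known results

The main theorem of Rossi, Trung and Valla [RTV, Theorem 3.3] states that

$$
\operatorname{reg}G(A)\le
\begin{cases}
e+I-1 & \text{if } d=1,\\
e^{(d-1)!-1}\,(e^2+eI+2I-e)^{(d-1)!}-I & \text{if } d\ge2.
\end{cases}
\tag{1}
$$

They deduced bounds for the Hilbert coefficients, and the finiteness of the set of Hilbert functions with given $d$ and $D(A)$. This extended work of Srinivas and Trivedi [ST] on Cohen–Macaulay rings and of Trivedi [Tri] on generalized Cohen–Macaulay rings.

The proof of (1) in [RTV] combines five ingredients:

1. the theorem that weak $m$-regularity implies $m$-regularity;
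2. Mumford's hyperplane section theorem [Mu], proved with local cohomology and the Grothendieck–Serre formula;
3. Hoa's theorem [H] comparing the zeroth and first local cohomology of $G(A)$ when $\operatorname{depth}A>0$;
4. a uniform bound for the Hilbert–Samuel function, proved by a separate induction;
5. the one-dimensional Cohen–Macaulay case, quoted from [Tru].

The same authors streamlined the Cohen–Macaulay case in [RTV2, §4]. Linh [L] extended the result to modules and $\mathfrak m$-primary ideals. Dung and Hoa [DH] extended it to good filtrations and shortened ingredient 4. For $G(A)$ and $d\ge 2$, their bound is $(D(A)+1)^{3(d-1)!-1}-d$. These are the simplest proofs I know of. Each retains ingredients 2, 3 and 4, and each gives an exponent that is factorial in $d$.

### What is new

We prove the following stronger statement without any of the five ingredients.

**Theorem 1.** *Put $a=\binom e2+I$. Then*

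$$
\operatorname{reg}G(A)\le e+I-1\quad\text{if } d=1,
\qquad\qquad
\operatorname{reg}G(A)\le a^{2^{d-2}}\quad\text{if } d\ge2 .
$$

*In particular, (1) holds.*

For example, for Cohen–Macaulay rings of dimension $5$, the bound (1) has degree $71$ in $e$, while Theorem 1 has degree $16$.

The idea is to run the induction on a number $\sigma(A)\ge\operatorname{reg}G(A)$ that also counts the finite-length part of $G(A)$. If $A$ has positive depth and $x$ is superficial, the single identity $(\ast)$ of Section 3 gives

$$
\operatorname{reg}G(A)\le\sigma(A/xA),\qquad \sigma(A)\le\sigma(A/xA)^2 .
$$

Theorem 1 follows by iteration. Section 2 proves the few standard facts we need, Sections 3 and 4 prove the theorem, and Section 5 gives the applications to Hilbert functions.

**Credit.** Alternately removing the finite-length part and cutting by a generic element is the scheme of [RTV]. The pigeonhole argument of Lemma 2 goes back to Mumford, and the last inequality of Lemma 3 is [RTV, Proposition 3.1]. Formula (3) is due to Singh [Si]. Tracking a length together with the regularity, so as to get a squaring recursion, is an idea used by Caviglia and Sbarra [CS] for homogeneous ideals with generators of bounded degree. The new step is Proposition 4 and its proof.

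## 2. Preliminaries

### Regularity

Let $R=S/J$ be a standard graded $k$-algebra, with $S$ a polynomial ring. Its regularity, which does not depend on the presentation, is

$$
\operatorname{reg}R=\max\{j-i:\operatorname{Tor}^S_i(R,k)_j\ne0\}.
$$

We allow $R=0$ and set $\operatorname{reg}0=-1$. Otherwise $\operatorname{reg}R\ge0$. We need three textbook facts (see [E, §20.5]).

- **(R1)** *$J$ is generated in degrees at most $\operatorname{reg}R+1$.* This is the case $i=1$ of the definition. It also holds for $R=0$, by our convention.
- **(R2)** *If $z\in R_1$ is a nonzerodivisor, then $\operatorname{reg}R/zR=\operatorname{reg}R$.* Indeed, $z$ acts as zero on Tor, so $\operatorname{Tor}_i(R/zR,k)\cong\operatorname{Tor}_i(R,k)\oplus\operatorname{Tor}_{i-1}(R,k)(-1)$.
- **(R3)** *If $F$ is a homogeneous ideal vanishing in degrees $>s$, and $\operatorname{reg}R/F\le s$, then $\operatorname{reg}R\le s$.* Indeed, the Koszul complex shows that $\operatorname{Tor}_i(F,k)_j=0$ for $j-i>s$, and the long exact sequence of Tor gives the claim.

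**Lemma 2.** *Let $F\subseteq R$ be a homogeneous ideal of finite length, possibly $R$ itself, and let $s=\operatorname{reg}R/F+\ell(F)$. Then $F_n=0$ for $n>s$, and $\operatorname{reg}R\le s$.*

*Proof.* Let $r=\operatorname{reg}R/F$. By (R1) applied to $R/F$, we have $F_{n+1}=R_1F_n$ for $n\ge r+1$. One of the $\ell(F)+1$ spaces $F_{r+1},\dots,F_{s+1}$ is zero, and hence so are all later ones. Now apply (R3). ∎

### The invariant $\sigma$

Let $N(A)$ be the largest homogeneous ideal of finite length in $G(A)$. Define

$$
R(A)=G(A)/N(A),\qquad\qquad \sigma(A)=\operatorname{reg}R(A)+\ell(N(A)).
$$

By Lemma 2,

$$
N(A)_n=0\quad\text{for } n>\sigma(A). \tag{2}
$$

If $\dim A=0$, then $R(A)=0$ and $\sigma(A)=\ell(A)-1$. If $\dim A>0$, then $N(A)_0=0$ and $\ell(N(A))\le\sigma(A)$.

**Lemma 3.** *Let $\dim A>0$, and let $L$ be the largest ideal of finite length in $A$. Then*

$$
R(A)=R(A/L),\qquad \sigma(A)=\sigma(A/L)+\ell(L),\qquad \operatorname{reg}G(A)\le\operatorname{reg}G(A/L)+\ell(L).
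$$

*Proof.* The kernel of the surjection $G(A)\to G(A/L)$ is $\bigoplus_n(L\cap\mathfrak m^n)/(L\cap\mathfrak m^{n+1})$, which has length $\ell(L)$. So $N(A)$ is the preimage of $N(A/L)$, which gives the two equalities. Lemma 2 gives the inequality. ∎

### Superficial elements

Let $\dim A>0$. An element $x\in\mathfrak m$ is *superficial* if its class in $G(A)_1$ is a nonzerodivisor on $R(A)$. Generic elements are superficial, by prime avoidance. We use one standard property.

- **(S)** *If $\operatorname{depth}A>0$ and $x$ is superficial, then $\mathfrak m^{n+1}:x=\mathfrak m^n$ for $n\gg0$.*

To see this, choose $c$ with $N(A)_n=0$ for $n\ge c$. Multiplication by the class of $x$ is injective on $G(A)_{\ge c}$, so $(\mathfrak m^{n+1}:x)\cap\mathfrak m^c=\mathfrak m^n$ for $n\ge c$. In particular $\mathfrak m^c(0:x)\subseteq\bigcap_n\mathfrak m^n=0$, so $x$ is a nonzerodivisor. For $n\gg0$, the Artin–Rees lemma gives $\mathfrak m^{n+1}\cap xA\subseteq x\mathfrak m^c$. Hence $\mathfrak m^{n+1}:x\subseteq\mathfrak m^c$, and (S) follows.

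## 3. The identity

**Proposition 4.** *Let $\operatorname{depth}A>0$, let $x$ be superficial, and put $B=A/xA$ and $s=\sigma(B)$. Then*

$$
\operatorname{reg}G(A)\le s
\qquad\text{and}\qquad
\sigma(A)\le
\begin{cases}
s^2 & \text{if } \dim B>0,\\
\binom{s+1}2 & \text{if } \dim B=0.
\end{cases}
$$

*Proof.* Let $z\in G(A)_1$ be the class of $x$. The surjection $G(A)\to G(B)$ kills $z$ and maps $N(A)$ into $N(B)$. It therefore induces an exact sequence

$$
0\to F\to R(A)/zR(A)\to R(B)\to0,
$$

which defines the ideal $F$.

Put $\beta_n=\ell\big((\mathfrak m^{n+1}:x)/\mathfrak m^n\big)$. The map $A/\mathfrak m^n\xrightarrow{\,x\,}A/\mathfrak m^{n+1}$ has kernel of length $\beta_n$ and cokernel $B/\mathfrak m^{n+1}B$. Thus

$$
\ell(G(A)_n)+\beta_n=\ell(B/\mathfrak m^{n+1}B)=\ell(N(B)_{\le n})+\ell(R(B)_{\le n}). \tag{3}
$$

Since $z$ is a nonzerodivisor on $R(A)$, we also have

$$
\ell(R(A)_n)=\ell\big((R(A)/zR(A))_{\le n}\big)=\ell(F_{\le n})+\ell(R(B)_{\le n}). \tag{4}
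$$

Subtracting (4) from (3) gives, for every $n\ge0$,

$$
\boxed{\ \ell(N(A)_n)+\beta_n=\ell(N(B)_{\le n})-\ell(F_{\le n}).\ } \tag{$\ast$}
$$

We read this identity in three ranges of $n$.

*For $n\gg0$*, the left side is zero by (S). So $F$ has finite length, and $\ell(F)=\ell(N(B))$. Hence $\operatorname{reg}R(B)+\ell(F)=s$, and Lemma 2 with (R2) gives

$$
F_n=0\ \text{ for } n>s,\qquad\qquad \operatorname{reg}R(A)=\operatorname{reg}R(A)/zR(A)\le s. \tag{5}
$$

*For $n\ge s$*, the right side is $\ell(N(B))-\ell(F)=0$, by (2) and (5). Since $\beta_n\ge0$, we get $N(A)_n=0$. Now (5) and (R3) give $\operatorname{reg}G(A)\le s$.

*The degrees $1\le n\le s-1$* are thus the only ones in which $N(A)$ can be nonzero. If $\dim B>0$, then $(\ast)$ gives $\ell(N(A)_n)\le\ell(N(B))\le s$. Therefore

$$
\sigma(A)\le s+(s-1)s=s^2 .
$$

If $\dim B=0$, then $F=R(A)/zR(A)$ is a standard graded algebra of length $\ell(B)=s+1$. Its nonzero components occupy consecutive degrees starting at $0$, so

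$$
\ell(F_{\le n})\ge n+1\quad\text{for } 0\le n\le s. \tag{6}
$$

Then $(\ast)$ gives $\ell(N(A)_n)\le s-n$ in this range. Therefore $\sigma(A)\le s+(s-1)+\dots+1=\binom{s+1}2$. ∎

For $n\gg0$, formula (3) reads $\ell(G(A)_n)=\ell(B/\mathfrak m^{n+1}B)$. This recovers the familiar equalities $\dim B=\dim A-1$ and $e(B)=e(A)$.

## 4. Proof of Theorem 1

We prove the two bounds of the theorem together with

$$
\sigma(A)\le a^{2^{d-1}}, \tag{7}
$$

by induction on $d\ge1$. All rings that occur are quotients of the original ring, so $D$ is defined on them.

Let $L$ be the largest ideal of finite length in $A$, and put $\lambda=\ell(L)$. Choose $x$ generic, and in particular superficial, for the positive-depth ring $A/L$. Put $B=A/(L+xA)$. Then $\dim B=d-1$ and $e(B)=e$, while (D1) and (D2) give $I(B)\le I-\lambda$. The function $I(\cdot)$ vanishes in dimension zero by (D3), so this inequality also shows inductively that it is nonnegative. Thus

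$$
0\le I(B)\le I-\lambda .
$$

If $d=1$, then $\sigma(B)=e-1$. Lemma 3 and Proposition 4, applied to $A/L$, give

$$
\operatorname{reg}G(A)\le e-1+\lambda\le e+I-1,\qquad\qquad \sigma(A)\le\binom e2+\lambda\le a .
$$

If $d\ge2$, put $q=2^{d-2}$. By induction, $\sigma(B)\le(a-\lambda)^q$. The same two results give

$$
\operatorname{reg}G(A)\le(a-\lambda)^q+\lambda\le a^q,\qquad\qquad \sigma(A)\le(a-\lambda)^{2q}+\lambda\le a^{2q}.
$$

Here we used $u^p+v\le(u+v)^p$ for integers $u,v\ge0$ and $p\ge1$. This completes the induction.

To deduce (1) for $d\ge2$, put $b=e^2+eI+2I-e$. Then $a+I\le b$ and $q\le(d-1)!$, so

$$
a^q+I\le(a+I)^q\le b^{(d-1)!}\le e^{(d-1)!-1}\,b^{(d-1)!}. \qquad ∎
$$

**Example.** Let $A=k[[x,y,z]]/(x^2,xy,xz^r)$ with $r\ge1$. Then $d=2$, $e=1$ and $I=a=r$. The defining ideal of $G(A)$ has a minimal generator of degree $r+1$, so $\operatorname{reg}G(A)\ge r$. Thus Theorem 1 is an equality here, whereas (1) gives $2r$.

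## 5. Hilbert functions and Hilbert coefficients

The Hilbert coefficients $e_i$ are defined by $\ell(A/\mathfrak m^{n+1})=\sum_{i=0}^d(-1)^ie_i\binom{n+d-i}{d-i}$ for $n\gg0$. The other results of [RTV] (Theorem 4.1 and Corollary 4.3 there) are the finiteness statement (a) below and the bounds

$$
|e_1|\le\binom e2+I,\qquad |e_i|\le e^{i!-i}(e^2+eI+2I)^{i!}-1\quad(2\le i\le d). \tag{8}
$$

These follow from the construction above.

**Theorem 5.** *Let $d\ge1$ and $a=\binom e2+I$.*

*(a) Only finitely many Hilbert functions occur among local rings of dimension $d$ whose extended degree is at most a given number.*

*(b) We have $|e_1|\le a$, and $|e_i|\le2a^{2^{i-1}}$ for $2\le i\le d$. In particular, (8) holds.*

*Proof.* Iterating the passage from $A$ to $B$ in Section 4 gives rings $A=A_d,A_{d-1},\dots,A_0$ with $\dim A_j=j$, $e(A_j)=e$ and $I(A_j)\le I$. For $j<d$, let $f_j(t)$ be the Hilbert series of the ideal $F$ arising in the step from $A_{j+1}$ to $A_j$. Let $f_d(t)$ be the Hilbert series of $N(A)$.

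Write $H_M(t)$ for the Hilbert series of $M$. Formula (4) and Lemma 3 give $(1-t)H_{R(A_{j+1})}=f_j+H_{R(A_j)}$. Since $R(A_0)=0$, we obtain

$$
Q(t):=(1-t)^dH_{G(A)}(t)=\sum_{j=0}^d(1-t)^jf_j(t). \tag{9}
$$

Each $f_j$ is a polynomial with nonnegative integer coefficients. By (2), (5) and the equality $\ell(F)=\ell(N(B))$, it satisfies $f_j(1)=\ell(N(A_j))$ and $\deg f_j\le\sigma(A_j)$. With (7), this gives

$$
f_0(1)=e,\quad \deg f_0\le e-1,\qquad\qquad f_j(1),\ \deg f_j\le a^{2^{j-1}}\quad(j\ge1).
$$

When $d$ and $D(A)$ are bounded, there are finitely many such polynomials. So (9) proves (a).

For (b), let $1\le i\le d$. Expanding $\sum_n\ell(A/\mathfrak m^{n+1})t^n=Q(t)/(1-t)^{d+1}$ at $t=1$ gives

$$
e_i=\frac{Q^{(i)}(1)}{i!}=\sum_{j=0}^i(-1)^j\,\frac{f_j^{(i-j)}(1)}{(i-j)!}. \tag{10}
$$

We claim that every numerator in this sum lies between $0$ and $a^{2^{i-1}}$. They are clearly nonnegative. For $j\ge1$, the inequality $i-j+1\le2^{i-j}$ gives

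$$
f_j^{(i-j)}(1)\le\big(a^{2^{j-1}}\big)^{i-j+1}\le a^{2^{i-1}}.
$$

For $j=0$, write $f_0=\sum c_nt^n$. By (6),

$$
\sum_n nc_n=\sum_{n=0}^{e-1}(e-c_0-\dots-c_n)\le\binom e2\le a .
$$

Hence $f_0^{(i)}(1)\le\sum n^ic_n\le\big(\sum nc_n\big)^i\le a^{2^{i-1}}$. This proves the claim.

So $e_1$ is a difference of two numbers in $[0,a]$, and $|e_1|\le a$. For general $i$, the terms of one sign in (10) have $i-j$ of one parity. The sum of $1/n!$ over the integers $n\ge0$ of either parity is less than $2$. Therefore $|e_i|\le2a^{2^{i-1}}$.

Finally, $2a<e^2+eI+2I$ and $2^{i-1}\le i!$. Hence

$$
2a^{2^{i-1}}\le(2a)^{i!}\le(e^2+eI+2I)^{i!}-1,
$$

which gives (8). ∎

## References

[CS] G. Caviglia and E. Sbarra, *Characteristic-free bounds for the Castelnuovo–Mumford regularity*, Compos. Math. 141 (2005), 1365–1373.

[DGV] L. R. Doering, T. Gunston and W. V. Vasconcelos, *Cohomological degrees and Hilbert functions of graded modules*, Amer. J. Math. 120 (1998), 493–504.

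[DH] L. X. Dung and L. T. Hoa, *Castelnuovo–Mumford regularity of associated graded modules and fiber cones of filtered modules*, arXiv:1103.3455.

[E] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.

[H] L. T. Hoa, *Reduction numbers of equimultiple ideals*, J. Pure Appl. Algebra 109 (1996), 111–126.

[L] C. H. Linh, *Upper bound for the Castelnuovo–Mumford regularity of associated graded modules*, Comm. Algebra 33 (2005), 1817–1831.

[Mu] D. Mumford, *Lectures on Curves on an Algebraic Surface*, Princeton Univ. Press, 1966.

[RTV] M. E. Rossi, N. V. Trung and G. Valla, *Castelnuovo–Mumford regularity and extended degree*, Trans. Amer. Math. Soc. 355 (2003), 1773–1786. Numbering follows arXiv:math/0211178.

[RTV2] M. E. Rossi, N. V. Trung and G. Valla, *Castelnuovo–Mumford regularity and finiteness of Hilbert functions*, arXiv:math/0407398.

[Si] B. Singh, *Effect of a permissible blowing-up on the local Hilbert functions*, Invent. Math. 26 (1974), 201–212.

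[ST] V. Srinivas and V. Trivedi, *On the Hilbert function of a Cohen–Macaulay local ring*, J. Algebraic Geom. 6 (1997), 733–751.

[Tri] V. Trivedi, *Finiteness of Hilbert functions for generalized Cohen–Macaulay modules*, Comm. Algebra 29 (2001), 805–813.

[Tru] N. V. Trung, *Reduction exponent and degree bound for the defining equations of graded rings*, Proc. Amer. Math. Soc. 101 (1987), 229–236.
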